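\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\AL}{A^{(\Lambda)}}
\newcommand{\dop}{\mathrm{dist}^{\mathrm{op}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Convergence of Peter--Weyl truncations]{A Short Proof of the Convergence of Peter--Weyl Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leimbach proved that the Peter--Weyl truncations of a coamenable compact quantum group with a bi-invariant Lip-norm converge in operator Gromov--Hausdorff distance.
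We give a short proof which works directly with the definition of this distance.
The function algebra and its truncation are embedded in their direct sum as the graphs of the compression map and of a symbol map.
One inequality then bounds the distance between their Lipschitz balls, and also shows that the truncations are compact quantum metric spaces.
Bridges, matrix state spaces and the theory of ergodic coactions are not needed, and the net of truncations need not be a semilattice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Compressing an algebra of operators by a projection produces an operator system.
Connes and van Suijlekom \cite{CvS21} proposed to regard such compressions as approximations of a noncommutative geometry.
Their convergence can be studied with Rieffel's compact quantum metric spaces \cite{Rie98,Rie04} and with the distances that Kerr and Li introduced for operator systems \cite{Ker03,KL09}.
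Convergence results are known for the circle \cite{vS21}, for tori \cite{LvS24} and for compact metric groups \cite{GEvS23}.
Leimbach \cite[Theorem 7.13]{Lei25} treated every coamenable compact quantum group $\G$ with a bi-invariant regular Lip-norm.
He showed that the compressions $\AL$ of $A=\mathrm{C}(\G)$ to sums of Peter--Weyl summands converge to $A$ in operator Gromov--Hausdorff distance.
The purpose of this note is to simplify the proof of his theorem.

Following \cite{vS21,GEvS23}, Leimbach compares $A$ and $\AL$ through the compression map $\tau:A\to\AL$ and a symbol map $\sigma:\AL\to A$.
His argument has four further ingredients.
\begin{enumerate}
\item A bridge gives a Lip-norm on $A\oplus\AL$, which is admissible by work of Kaad and Kyed \cite{KK25}. It is used to compare all matrix state spaces.
\item A theorem of Kerr and Li \cite[Theorem 3.7]{KL09} converts this comparison into a bound on the operator distance.
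\item The states of the truncations are shown to be weak$^*$ dense in the state space of $A$, by a convexity argument for which the net is assumed to be a join semilattice.
\item Li's theorem on ergodic actions \cite[Theorem 1.4]{Li09}, transferred to operator systems with the help of \cite{Sai09}, shows that $\AL$ is a compact quantum metric space.
\end{enumerate}
The later papers \cite{PW26,CGH26} also rely on the bridge criterion.
The closest of the later works is Peng's \cite{Pen26}, which gives a direct argument for finite dimensional truncations defined by a length function.
It uses a bridge and the density of convex combinations of vector states to bound Rieffel's distance, and it appeals to Leimbach's theorem for the operator distance.

Our proof uses none of (1)--(4).
The maps $a\mapsto(a,\tau(a))$ and $x\mapsto(\sigma(x),x)$ are complete order embeddings into $A\oplus\AL$, and the distance between the two Lipschitz balls can be read off there (Lemma~\ref{lem:graphs}).
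This replaces (1) and (2).
In place of (3) we approximate only the counit, and since it is multiplicative a single vector suffices (Lemma~\ref{lem:vector}).
The only estimate needed is Lemma~\ref{lem:estimate}.
It gives the convergence (Theorem~\ref{thm:main}) and also replaces (4), even for infinite dimensional truncations (Proposition~\ref{prop:lip}).
Beyond definitions, we quote only textbook facts about operator systems and compact quantum groups.

Several ideas are taken from earlier work.
The maps $\tau$ and $\sigma$, the construction in Lemma~\ref{lem:coactions} and the computation in Lemma~\ref{lem:estimate} come from \cite{GEvS23} and \cite[Section 7]{Lei25}; the latter computation goes back to \cite[Section 8]{Li09}.
Approximating the counit by vector states is familiar from the theory of coamenability \cite{BMT01}.
Recognizing a Lip-norm by finite rank approximation is also a known method, see \cite{Rie98,Li09} and \cite[Theorem 3.1]{Kaa23}.
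What we add is the use of the graph embeddings, and the observation that finite truncations supply the finite rank approximations for all other truncations.

Sections~\ref{sec:os} and~\ref{sec:cqg} list the standard facts that we use.
Section~\ref{sec:cqms} contains the metric definitions and the embedding lemma.
The theorem is proved in Section~\ref{sec:pw}, which ends with the case of a classical group.

\section{Operator systems}\label{sec:os}

An \emph{operator system} is a unital $^*$-closed subspace $X\subseteq\mathcal{B}(H)$, not necessarily norm closed.
Its state space is $\St(X)$, and \emph{ucp} stands for unital completely positive.
A unit vector $\xi\in H$ defines the state $\omega_\xi(x):=\langle x\xi,\xi\rangle$.
The norm of a self-adjoint element is attained as a supremum over states, so splitting into real and imaginary parts gives
\begin{equation}\label{eq:states}
\norm{x}\le 2\sup_{\phi\in\St(X)}|\phi(x)| \qquad (x\in X).
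\end{equation}

Direct sums carry the maximum norm.
A ucp map with a ucp left inverse is a unital complete order embedding.
Tensor products are spatial and completed.
Tensor products of ucp maps are ucp \cite[Theorem 12.3]{Pau02}; this applies in particular to the slice maps $\phi\otimes\id$ and $\id\otimes\phi$ of a state $\phi$.

\section{Compact quantum groups}\label{sec:cqg}

The facts in this section can be found in \cite{Wor98} and \cite[Chapter 1]{NT13}.
Let $\G$ be a compact quantum group with Haar state $h$, GNS space $H=\mathrm{L}^2(\G)$ and cyclic vector $\Omega$.
Let $A\subseteq\mathcal{B}(H)$ be its reduced function algebra and $\Delta:A\to A\otimes A$ the comultiplication.
We assume throughout that $\G$ is \emph{coamenable} \cite{BMT01}, that is, the counit extends to a $^*$-homomorphism $\epsilon:A\to\mathbb{C}$.

For $\mu\in\St(A)$ define ucp maps $A\to A$ by
\[
\ell_\mu:=(\mu\otimes\id)\Delta, \qquad r_\mu:=(\id\otimes\mu)\Delta .
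\]
Then $\ell_\epsilon=\id$ and $\ell_h(a)=h(a)1$.
For all states $\mu,\nu$ and all $a\in A$ we have
\begin{equation}\label{eq:swap}
\nu(\ell_\mu(a))=(\mu\otimes\nu)\Delta(a)=\mu(r_\nu(a)).
\end{equation}

Let $\Gh$ be the set of equivalence classes of irreducible unitary corepresentations.
The matrix coefficients of $\gamma\in\Gh$ satisfy $\Delta(u^\gamma_{ij})=\sum_k u^\gamma_{ik}\otimes u^\gamma_{kj}$.
The \emph{Peter--Weyl decomposition} is the orthogonal decomposition
\[
H=\bigoplus_{\gamma\in\Gh}H^\gamma, \qquad H^\gamma:=\operatorname{span}\{u^\gamma_{ij}\Omega\}_{i,j},
\]
into finite dimensional subspaces.
(In \cite{Lei25} the summand $H^\gamma$ is written $H_\gamma\otimes\overline{H_\gamma}$.)
The \emph{multiplicative unitaries} $W,V$ on $H\otimes H$ are given by
\[
W(a\Omega\otimes\eta)=\Delta(a)(\Omega\otimes\eta), \qquad V(\eta\otimes a\Omega)=\Delta(a)(\eta\otimes\Omega),
\]
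and they satisfy $\Delta(a)=W(a\otimes1)W^*=V(1\otimes a)V^*$.

\section{Compact quantum metric spaces}\label{sec:cqms}

Seminorms may take the value $\infty$.
The \emph{Lipschitz ball} of a seminorm $L$ on an operator system $X$ is $B_L:=\{x\in X\mid L(x)\le1\}$.

\begin{definition}
A seminorm $L$ on $X$ is a \emph{Lip-norm} if it is finite on a dense subspace, $^*$-invariant and zero on scalars, and if
\[
d^L(\phi,\psi):=\sup_{x\in B_L}|\phi(x)-\psi(x)|
\]
is a metric inducing the weak$^*$ topology on $\St(X)$.
In this case $(X,L)$ is a \emph{compact quantum metric space}.
\end{definition}

\begin{definition}[\cite{KL09}, in the form used in \cite{Lei25}]
Let $L_X$ and $L_Y$ be seminorms on operator systems $X$ and $Y$.
The \emph{operator Gromov--Hausdorff distance} $\dop((X,L_X),(Y,L_Y))$ is the infimum of the Hausdorff distances between $\iota_X(B_{L_X})$ and $\iota_Y(B_{L_Y})$, over all unital complete order embeddings $\iota_X,\iota_Y$ of $X,Y$ into a common operator system.
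\end{definition}

\begin{lemma}\label{lem:graphs}
Let $\Phi:X\to Y$ and $\Psi:Y\to X$ be ucp maps such that $\Phi(B_{L_X})\subseteq B_{L_Y}$ and $\Psi(B_{L_Y})\subseteq B_{L_X}$.
Suppose that
\[
\norm{\Psi\Phi(x)-x}\le\delta \quad\text{and}\quad \norm{\Phi\Psi(y)-y}\le\delta
\qquad (x\in B_{L_X},\ y\in B_{L_Y}).
\]
Then $\dop((X,L_X),(Y,L_Y))\le\delta$.
\end{lemma}

\begin{proof}
Define ucp maps into $X\oplus Y$ by $\iota_X(x):=(x,\Phi(x))$ and $\iota_Y(y):=(\Psi(y),y)$.
The coordinate projections are ucp left inverses, so both maps are unital complete order embeddings.
Moreover,
\[
\iota_Y(\Phi(x))-\iota_X(x)=(\Psi\Phi(x)-x,\,0), \qquad
\iota_X(\Psi(y))-\iota_Y(y)=(0,\,\Phi\Psi(y)-y).
\]
Hence every point of either embedded ball is within $\delta$ of the other ball.
\end{proof}

\section{Peter--Weyl truncations of a compact quantum group}\label{sec:pw}

Fix a Lip-norm $L$ on $A$ which is \emph{bi-invariant} in the sense of \cite{Li09}:
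\[
L(\ell_\mu(a))\le L(a) \quad\text{and}\quad L(r_\mu(a))\le L(a) \qquad (a\in A,\ \mu\in\St(A)).
\]
For a nonempty, possibly infinite, set $\Lambda\subseteq\Gh$, let $P_\Lambda$ be the projection onto $H_\Lambda:=\bigoplus_{\gamma\in\Lambda}H^\gamma$.
The \emph{compression map} $\tau_\Lambda(a):=P_\Lambda aP_\Lambda$ is a ucp map from $A$ onto an operator system $\AL\subseteq\mathcal{B}(H_\Lambda)$.
We write $\tau$ for $\tau_\Lambda$ when $\Lambda$ is understood.

\begin{lemma}\label{lem:coactions}
There are unique ucp maps $\alpha:\AL\to\AL\otimes A$ and $\beta:\AL\to A\otimes\AL$ with $\alpha\tau=(\tau\otimes\id)\Delta$ and $\beta\tau=(\id\otimes\tau)\Delta$.
\end{lemma}

\begin{proof}
By the formula for $\Delta(u^\gamma_{ij})$, the unitary $W$ maps each $H^\gamma\otimes H$ into itself.
It therefore commutes with $P_\Lambda\otimes1$, and
\[
(\tau\otimes\id)\Delta(a)=(P_\Lambda\otimes1)W(a\otimes1)W^*(P_\Lambda\otimes1)=W(\tau(a)\otimes1)W^*.
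\]
So we can take $\alpha(x):=W(x\otimes1)W^*$, acting on $H_\Lambda\otimes H$.
In the same way we take $\beta(x):=V(1\otimes x)V^*$.
Uniqueness holds because $\tau$ is onto.
\end{proof}

By uniqueness, $\alpha$ and $\beta$ are the coactions of \cite[Proposition 7.4]{Lei25}.

\begin{definition}[{\cite[Section 7]{Lei25}}]
The \emph{Peter--Weyl truncation} is the operator system $\AL$ with the seminorm
\[
L_\Lambda(x):=\sup_{\phi\in\St(\AL)}\max\bigl\{L\bigl((\phi\otimes\id)\alpha(x)\bigr),\,L\bigl((\id\otimes\phi)\beta(x)\bigr)\bigr\}.
\]
The \emph{symbol map} of $\phi\in\St(\AL)$ is the ucp map $\sigma^\phi:=(\phi\otimes\id)\alpha:\AL\to A$.
\end{definition}

The definitions give
\begin{equation}\label{eq:symbol}
\sigma^\phi\tau=\ell_{\phi\tau}, \qquad L(\sigma^\phi(x))\le L_\Lambda(x),
\end{equation}
and, using bi-invariance for the inequality,
\begin{equation}\label{eq:compression}
L_\Lambda(\tau(a))=\sup_{\phi\in\St(\AL)}\max\{L(\ell_{\phi\tau}(a)),\,L(r_{\phi\tau}(a))\}\le L(a).
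\end{equation}

\begin{lemma}\label{lem:estimate}
Let $\mu\in\St(A)$ and $a\in A$.
If $L_\Lambda(\tau(a))\le1$, then
\[
\norm{\tau(\ell_\mu(a))-\tau(a)}\le2\,d^L(\mu,\epsilon).
\]
\end{lemma}

\begin{proof}
Let $\phi\in\St(\AL)$ and $\nu:=\phi\tau$.
By \eqref{eq:compression} we have $r_\nu(a)\in B_L$, so \eqref{eq:swap} gives
\[
|\nu(\ell_\mu(a)-\ell_\epsilon(a))|=|(\mu-\epsilon)(r_\nu(a))|\le d^L(\mu,\epsilon).
\]
Since $\ell_\epsilon=\id$, the claim follows from \eqref{eq:states}.
\end{proof}

\begin{lemma}\label{lem:vector}
For every $\delta>0$ there are a finite set $F\subseteq\Gh$ and a unit vector $\xi\in H_F$ such that $d^L(\omega_\xi,\epsilon)<\delta$.
\end{lemma}

\begin{proof}
Since $d^L$ induces the weak$^*$ topology, there are $a_1,\dots,a_n\in\ker\epsilon$ such that every state $\mu$ with $\max_i|\mu(a_i)|<1$ satisfies $d^L(\mu,\epsilon)<\delta$.
Put $b:=\sum_i a_i^*a_i$.
Then $\epsilon(b)=0$, so the operator inequality $b\ge1$ fails.
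Hence $\langle b\xi,\xi\rangle<1$ for some unit vector $\xi$, and by density we may take $\xi\in H_F$ with $F$ finite.
Now $|\omega_\xi(a_i)|^2\le\norm{a_i\xi}^2\le\langle b\xi,\xi\rangle<1$ for all $i$.
\end{proof}

The next proposition shows that the truncations are compact quantum metric spaces.
It is not used in the proof of convergence.

\begin{proposition}\label{prop:lip}
The seminorm $L_\Lambda$ is a Lip-norm.
It is bi-invariant, that is, it is not increased by the maps $(\id\otimes\mu)\alpha$ and $(\mu\otimes\id)\beta$ for $\mu\in\St(A)$.
\end{proposition}

\begin{proof}
By \eqref{eq:compression}, $L_\Lambda$ is $^*$-invariant, zero on scalars and finite on a dense subspace.
Lemma~\ref{lem:estimate} with $\mu=h$ shows that every element of $B_{L_\Lambda}$ is within $R:=2d^L(h,\epsilon)$ of a scalar.
Thus $B_{L_\Lambda}=K+\mathbb{C}1$, where $K:=\{x\in B_{L_\Lambda}\mid\norm{x}\le R\}$.

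Given $\delta>0$, take $F$ and $\xi$ from Lemma~\ref{lem:vector} and put $\mu:=\omega_\xi\in\St(A)$.
By \eqref{eq:symbol} applied to $F$, the map $\ell_\mu$ factors through the finite dimensional space $A^{(F)}$.
So $\tau_\Lambda(\ell_\mu(A))$ is finite dimensional, and by Lemma~\ref{lem:estimate} every point of the bounded set $K$ is within $2\delta$ of it.
As $\delta$ is arbitrary, $K$ is totally bounded.
Hence $d^{L_\Lambda}(\phi,\psi)=\sup_{x\in K}|\phi(x)-\psi(x)|$ is finite, and weak$^*$ convergence of states implies convergence in $d^{L_\Lambda}$.
The converse holds because $B_{L_\Lambda}$ spans a dense subspace.

For invariance, note that $(\id\otimes\mu)\alpha(\tau(a))=\tau(r_\mu(a))$ for any state $\mu$.
For $\phi\in\St(\AL)$, coassociativity gives $\ell_{\phi\tau}r_\mu=r_\mu\ell_{\phi\tau}$ and $r_{\phi\tau}r_\mu=r_{\psi\tau}$, where $\psi:=(\phi\otimes\mu)\alpha\in\St(\AL)$.
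So \eqref{eq:compression} and the invariance of $L$ yield $L_\Lambda(\tau(r_\mu(a)))\le L_\Lambda(\tau(a))$.
The argument for $\beta$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a coamenable compact quantum group and let $L$ be a bi-invariant Lip-norm on $A=\mathrm{C}(\G)$.
For every nonempty $\Lambda\subseteq\Gh$ and every unit vector $\xi\in H_\Lambda$,
\begin{equation}\label{eq:bound}
\dop\bigl((\AL,L_\Lambda),(A,L)\bigr)\le2\,d^L(\omega_\xi,\epsilon).
\end{equation}
If $\mathcal{L}$ is any net of subsets of $\Gh$ along which $P_\Lambda$ converges strongly to the identity, then
\[
\lim_{\Lambda\in\mathcal{L}}\dop\bigl((\AL,L_\Lambda),(A,L)\bigr)=0.
\]
\end{theorem}

\begin{proof}
Let $\phi$ be the vector state of $\xi$ on $\AL$, and put $\sigma:=\sigma^\phi$ and $\mu:=\phi\tau=\omega_\xi\in\St(A)$.
By \eqref{eq:symbol} and \eqref{eq:compression}, the ucp maps $\tau$ and $\sigma$ send Lipschitz balls into Lipschitz balls, and $\sigma\tau=\ell_\mu$.
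For $x=\tau(a)\in B_{L_\Lambda}$, Lemma~\ref{lem:estimate} gives
\[
\norm{\tau\sigma(x)-x}=\norm{\tau(\ell_\mu(a))-\tau(a)}\le2\,d^L(\mu,\epsilon).
\]
For $a\in B_L$ we have $L_{\Gh}(a)\le1$ by \eqref{eq:compression}.
The same lemma for the set $\Gh$, whose compression map is the identity, gives
\[
\norm{\sigma\tau(a)-a}=\norm{\ell_\mu(a)-a}\le2\,d^L(\mu,\epsilon).
\]
Lemma~\ref{lem:graphs} now proves \eqref{eq:bound}.

Given $\delta>0$, take $F$ and $\xi$ from Lemma~\ref{lem:vector}.
On each $H^\gamma$ the projection $P_\Lambda$ is either $0$ or $1$, so strong convergence forces $F\subseteq\Lambda$ eventually.
For such $\Lambda$ we have $\xi\in H_\Lambda$, and the distance is less than $2\delta$ by \eqref{eq:bound}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 7.13]{Lei25}, where $L_\Lambda$ is denoted by $L^{\alpha^\tau,\beta^\tau}_{\AL}$.
That theorem also assumes that $A$ is separable, that $L$ is regular and that the projections form a join semilattice.
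We have not used these assumptions.
\end{remark}

\begin{remark}
Kerr and Li define $\dop$ with the self-adjoint parts of the Lipschitz balls.
All our maps preserve adjoints, so the proof applies to that convention as well.
The factor $2$ then disappears from \eqref{eq:states}, and hence from \eqref{eq:bound}.
Their distance equals Kerr's complete distance \cite[Theorem 3.7]{KL09}, so the truncations converge in the latter too.
\end{remark}

\subsection{The case of a compact group}

Let $G$ be a compact group with a bi-invariant metric $m$, and let $L$ be the Lipschitz constant on $\mathrm{C}(G)$.
This Lip-norm is bi-invariant, because $\ell_\mu(f)$ and $r_\mu(f)$ are averages of translates of $f$.
The counit is evaluation at the identity $e$.
With $\rho(g):=m(g,e)$, every $f\in B_L$ satisfies $|f-f(e)|\le\rho$, and so
\[
d^L(\omega_\xi,\epsilon)\le\int_G\rho(g)\,|\xi(g)|^2\,\mathrm{d}g=\langle\rho\xi,\xi\rangle.
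\]
For finite $\Lambda$, minimizing over unit vectors $\xi\in H_\Lambda$ shows that the distance in \eqref{eq:bound} is at most twice the smallest eigenvalue of the matrix $P_\Lambda\rho P_\Lambda$ on $H_\Lambda$.
This is the counterpart, for the operator distance, of the integral bound that Gaudillot-Estrada and van Suijlekom \cite{GEvS23} obtained for state spaces.

\end{document}
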